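# A short proof of the almost isomorphism theorem for strongly positive recurrent Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyle, Buzzi and Gómez proved that entropy and period classify strongly positive recurrent countable state Markov shifts, both up to almost isomorphism and up to entropy-conjugacy. We give an elementary proof of the full theorem. In each shift we choose a set of marker words and cut sequences once, at the markers. A single factorization of power series says how many markers of each length to take, so that the resulting loop shift is the same for both shifts. No complex analysis, Möbius inversion or limit of recodings is needed.

## 1. Introduction

### Definitions

A *Markov shift* $S$ is the space of bi-infinite edge paths in a finite or countable strongly connected directed graph, with the shift map $\sigma$. A *word* is a finite path $w$, and $|w|$ is its length. A *cylinder* is a set $\{x: x[i,i+|w|-1]=w\}$ with $w$ a nonempty word. When $i=0$ we denote it by $[w]$. Measures are shift-invariant Borel probabilities.

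Fix a vertex $v$. A *loop* at $v$ is any path from $v$ to $v$, possibly empty. A *letter* is a first-return loop: a nonempty loop that visits $v$ only at its ends. Every loop is uniquely a concatenation of letters. Let $u_n$ and $f_n$ count the loops and the letters of length $n$, and put

$$\lambda=\limsup u_n^{1/n}\in[1,\infty],\qquad p=\gcd\{n:u_n>0\}.$$

These numbers do not depend on $v$, and $u_n>0$ for all large multiples $n$ of $p$. The *entropy* of $S$ is $h(S)=\log\lambda$ and its *period* is $p$. The shift is *strongly positive recurrent* (SPR) if $\lambda<\infty$ and $\limsup f_n^{1/n}<\lambda$ for some vertex $v$. The same then holds at every vertex, as the proof of Lemma 5 shows.

A *loop shift* is a Markov shift whose graph consists of cycles, called *petals*, that share one vertex and are otherwise disjoint.

A *one-block code* $\varphi:R\to S$ is a map of the form $(\varphi x)_n=\Phi(x_n)$. A word $W$ of $S$ is *magic* for $\varphi$ if the following hold.

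- **(W1)** Every point of $S$ in which the positions of $W$ are unbounded above and below has a preimage.
- **(W2)** There is an integer $I$ such that, for every word $WCW$ of $S$, the word $x[I,I+|WC|-1]$ is the same for all $x\in\varphi^{-1}[WCW]$.

An *almost isomorphism* of $S$ and $T$ consists of a Markov shift $R$ and injective one-block codes $\varphi:R\to S$ and $\psi:R\to T$, each with a magic word. It *induces* the map $\psi\varphi^{-1}$.

A set is *entropy-negligible* in $S$ if, for some $h<h(S)$, it is null for all ergodic measures of entropy greater than $h$. An *entropy-conjugacy* is a shift-commuting bimeasurable bijection between complements of entropy-negligible sets.

### The theorem and earlier work

**Theorem A** (Boyle–Buzzi–Gómez [3, Theorem 6.4]). *Let $S$ and $T$ be Markov shifts, with $S$ SPR. The following are equivalent.*

1. *$T$ is SPR and has the same entropy and period as $S$.*
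2. *$S$ and $T$ are almost isomorphic.*
3. *$T$ is SPR and is entropy-conjugate to $S$.*

*Under these conditions there is an entropy-conjugacy induced by an almost isomorphism.*

This is a countable state analogue of the Adler–Marcus theorem [1]. The main implication is (1)⇒(2), and the only earlier proof of it that I know is the original one. That proof has four stages (numbering follows the arXiv version of [3]):

- It continues the local zeta functions meromorphically and locates their poles (Proposition 4.3).
- It uses Möbius inversion to compare the numbers of periodic orbits (Corollary 4.4).
- It makes preliminary recodings to obtain many letters of every large length (Lemmas 5.1 and 6.1).
- It deletes the surplus periodic orbits one at a time, by an infinite sequence of recodings, and shows that injectivity and a magic word survive in the limit (the Loops Lemma 5.2 and Theorem 6.2).

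The rest of the proof in [3] uses several characterizations of SPR from the literature, and the invariance of exponential recurrence under finitary isomorphism [13].

Hochman [8] later obtained the entropy-conjugacy classification for all positive recurrent shifts, using a Borel version of Krieger's generator theorem and Ornstein theory. His method does not give almost isomorphisms. The Borel classification in [4] uses Theorem A as an input. Spinka [14] gave a short proof of Rudolph's related finitary isomorphism theorem, which concerns one measure at a time and does not give almost isomorphisms either.

### What is new

We replace all four stages by a direct proof of the following statement, which also makes the common shift $R$ explicit.

**Theorem B.** *Let $S$ be SPR with entropy $\log\lambda>0$ and period $p$. Put $\Lambda=\lambda^p$, and define $c(z)=\sum_{n\ge0}c_nz^n$ by*

$$c_0=1,\qquad c_n=\lceil\Lambda c_{n-1}\rceil .$$

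*For every sufficiently large $N$, the series $g(z)=\sum_{n\geq1} g_nz^n$ defined by*

$$\frac1{1-g(z)}=1+z^Nc(z)$$

*has nonnegative integer coefficients. The loop shift with $g_n$ petals of $pn$ edges, for each $n$, has an injective one-block code into $S$ with a magic word.*

This loop shift depends only on $\lambda$, $p$ and $N$. So (1)⇒(2) follows by using the same $N$ for $S$ and $T$.

The idea is that cutting at a set of markers with generating function $M(z)$ gives a loop shift with

$$\frac1{1-g}=1+\frac{M}{1-f}.$$

This equation is linear in $M$, and we take $M=z^N(1-f)c$. The one thing to check is that the coefficients of this series are nonnegative and small enough to count a set of markers.

Section 2 proves Theorem B from the definitions. Section 3 proves the rest of Theorem A from one counting estimate and classical facts stated there. No result of [3] is used. We do not treat the non-SPR cases of [3, Theorem 6.2], which are not part of Theorem A.

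Several ingredients are borrowed. The aim of finding a common loop shift is from [3]. Lemma 3 extends [3, Lemma 5.1], taken there from Gómez [5], in which the markers are single letters. Matching the markers of two systems goes back to Keane and Smorodinsky [9]. Non-overlapping words of the shape $a^k\cdots b^k$ appear in Bilotta [2]. The tail-sum identity in Lemma 1 is standard in renewal theory. The recursion for $c_n$ was studied, for another purpose, by Odlyzko and Wilf [12].

## 2. Proof of Theorem B

Fix a vertex $v$ at which the SPR inequality holds. All loops in this section are at $v$. The series $u(z)=\sum u_nz^n$ and $f(z)=\sum f_nz^n$ satisfy

$$u=\sum_{k\ge0}f^k=\frac1{1-f}.$$

Since $u$ has radius of convergence $1/\lambda$, we have $f(r)<1$ for $0<r<1/\lambda$ and $f(r)\ge1$ for $r>1/\lambda$. By SPR, $f$ converges beyond $1/\lambda$, so continuity gives

$$f(1/\lambda)=1. \tag{2.1}$$

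For the rest of this section, measure the lengths of loops in units of $p$ edges, and reindex $f$ and $u$ accordingly. Then $f(1/\Lambda)=1$, $\limsup u_n^{1/n}=\Lambda$, and $u_n\ge1$ for all large $n$. Fix $\beta$ with

$$1<\beta<\Lambda,\qquad f_n=O(\beta^n).$$

### How many markers to take

**Lemma 1.** *The series $P(z)=(1-f(z))\,c(z)$ has nonnegative integer coefficients, with $P_0=1$ and $P_n=O(\beta^n)$.*

*Proof.* Clearly the coefficients are integers and $P_0=1$. Write

$$P(z)=\frac{1-f(z)}{1-\Lambda z}\cdot\Big((1-\Lambda z)\,c(z)\Big).$$

The second factor has coefficients $c_0=1$ and $c_n-\Lambda c_{n-1}$, all in $[0,1]$. Since $f(1/\Lambda)=1$, the first factor has coefficients

$$t_n=\Lambda^n\Big(1-\sum_{k\le n}f_k\Lambda^{-k}\Big)=\sum_{j\ge1}f_{n+j}\Lambda^{-j}.$$

These are nonnegative and $O(\beta^n)$. Hence $0\le P_n\le t_0+\dots+t_n=O(\beta^n)$. ∎

### Choosing the markers

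Call a set $M$ of nonempty loops *non-overlapping* if, in every path, any two distinct occurrences of words of $M$ occupy disjoint intervals. In particular, no word of $M$ is a proper prefix of another. Write $M(z)=\sum_{w\in M}z^{|w|}$.

**Lemma 2.** *For every sufficiently large $N$ there is a non-overlapping set $M$ with $M(z)=z^NP(z)$.*

*Proof.* Since $\Lambda>1$, there are two distinct letters $a$ and $b$. Call a loop a *block* if its first letter is $b$ and its last letter is $a$. There are $u_{n-|ab|}$ blocks of length $n\geq|ab|$. We can therefore fix $m$ such that there are at least $\beta^m$ blocks of length $m$, and at least one block of every greater length. Consider all words

$$a^{2m}\,y_0y_1\cdots y_j\,b^{2m}, \tag{2.2}$$

where $j\ge0$ and the $y_i$ are blocks with $m\le|y_0|<2m$ and $|y_1|=\dots=|y_j|=m$.

*These words form a non-overlapping set.* Each $y_i$ starts with $b$, ends with $a$, and has fewer than $2m$ letters. So in a word (2.2), $a^{2m}$ occurs only as the prefix and $b^{2m}$ only as the suffix. Suppose that an occurrence $w'$ of such a word starts within an occurrence $w$. Their letters are aligned, because letters are delimited by the visits to $v$. The prefix $a^{2m}$ of $w'$ cannot contain the last letter $b$ of $w$, so it lies inside $w$. Hence $w$ and $w'$ start together. The suffix $b^{2m}$ of the shorter then lies inside the longer, so they also end together.

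*There are enough of them.* Put $d=2m|ab|+m$. Write any $n\ge d$ as $n=d+jm+i$ with $0\le i<m$. Taking $|y_0|=m+i$ gives at least $\beta^{jm}\ge\beta^{n-d-m}$ words (2.2) of length $n$. By Lemma 1, if $N\ge d$ is large enough, then

$$\beta^{N+n-d-m}\ge P_n\qquad\text{for all }n\ge0.$$

Form $M$ by selecting $P_n$ of the words of length $N+n$, for each $n$. ∎

### Cutting at the markers

Let $M$ be a nonempty non-overlapping set, and call its words *markers*. A *segment* is a loop that begins with a marker and contains no other occurrence of a marker. Let $g(z)$ count the segments by length.

Let $R$ be the loop shift with one petal for each segment, having the same number of edges. Label the edges of each petal so that it spells its segment. Reading the labels defines a one-block code $\varphi:R\to S$.

**Lemma 3.** *The code $\varphi$ is injective, every marker is magic for it, and*

$$\frac1{1-g(z)}=1+\frac{M(z)}{1-f(z)}. \tag{2.3}$$

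*Proof.* In a finite or bi-infinite concatenation of segments, the only occurrences of markers are the initial markers of the segments. Indeed, any other occurrence would have to cross into the next segment, and would overlap that segment's initial marker. So a decomposition into segments is unique: it is obtained by cutting just before each marker.

Conversely, these cuts never split a marker. They therefore decompose into segments every loop that begins with a marker. They also decompose every point of $S$ in which the positions of markers are unbounded above and below.

It follows that $1/(1-g)$ counts the empty loop together with the loops that begin with a marker. Each of the latter is, in exactly one way, a marker followed by an arbitrary loop. This proves (2.3).

Every point of $R$ is a bi-infinite concatenation of petals, so uniqueness of the decomposition shows that $\varphi$ is injective. Let $W$ be a marker. Existence of the decomposition gives (W1). If $\varphi x\in[WCW]$, then a petal of $x$ begins at the start of each of these two copies of $W$. The petals in between are determined by the decomposition of $WC$. This is (W2) with $I=0$. ∎

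To finish, apply Lemma 3 to the set $M$ of Lemma 2, which is nonempty because $P_0=1$. Since $M(z)=z^N(1-f(z))c(z)$, equation (2.3) reads

$$\frac1{1-g(z)}=1+z^Nc(z).$$

This proves Theorem B. ∎

**Example.** Let $S$ be the full shift on $\{0,1\}$, so that $1-f=1-2z$. Let $T$ be the loop shift with one petal $a$ of length 1 and two petals $b,b'$ of length 2, so that $1-f=(1-2z)(1+z)$. Here $c=1/(1-2z)$. Thus $P=1$ for $S$ and $P=1+z$ for $T$. With $N=3$ we can use the non-overlapping sets $\{001\}$ and $\{ab,\,b'b\}$. In both shifts the segments are counted by

$$g=\frac{z^3}{1-2z+z^3}=z^3+2z^4+4z^5+7z^6+\cdots .$$

Any length-preserving bijection between the two sets of segments gives an almost isomorphism.

## 3. Proof of Theorem A

Lengths are again measured in edges. We use three classical facts, and only for the assertions about entropy-conjugacy.

- **(F1)** The entropy of a Markov shift is the supremum of the entropies of its measures (Gurevich [6, 7]).
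- **(F2)** If $\lambda<\infty$, $\sum f_n\lambda^{-n}=1$ and $\sum nf_n\lambda^{-n}<\infty$, then there is a unique measure of maximal entropy. It is a stationary Markov chain giving every edge positive probability (Gurevich [7]; see also [11, Chapter 7]). As for any such chain, $\sigma^n$ has exactly $\gcd(n,p)$ ergodic components.
- **(F3)** A continuous injection between Polish spaces has Borel image and Borel inverse (Lusin–Souslin [10, §15]).

Fact (F2) applies to every SPR shift, by (2.1) and the convergence of $f$ beyond $1/\lambda$.

### A counting estimate

**Lemma 4.** *Let $S$ be SPR and let $w$ be a nonempty word. There is $\theta\in(0,\lambda)$ such that, for every vertex $s$ and every $K<\infty$, the number of loops at $s$ of length $n$ with at most $K$ occurrences of $w$ is $O(\theta^n)$. The implied constant may depend on $s$ and $K$.*

*Proof.* Let $v$ be a vertex at which the SPR inequality holds. Surrounding a loop at $s$ by fixed paths from and to $v$ adds a constant to its length, and at most that constant to the number of occurrences of $w$. So it suffices to treat $s=v$. Extending $w$ cannot increase its number of occurrences, so we may also assume that $w$ is a loop at $v$. Say it consists of $q$ letters.

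By (2.1) and continuity, there is $r>1/\lambda$ with $f(r)<\infty$ and

$$\rho:=f(r)^q-\tfrac12r^{|w|}<1 .$$

Split each loop $\ell$ at $v$, from the left, into groups of $q$ letters and a remainder of fewer than $q$ letters. Let $k(\ell)$ be the number of groups equal to $w$. Then

$$\sum_\ell 2^{-k(\ell)}r^{|\ell|}=\frac{1+f(r)+\dots+f(r)^{q-1}}{1-\rho}<\infty .$$

Each loop of length $n$ with at most $K$ occurrences of $w$ contributes at least $2^{-K}r^n$ to this sum. So $\theta=1/r$ works. ∎

### Invariance of entropy, period and SPR

For $E\subset S$ and $K\le\infty$, let $Z_n(E,K)$ be the number of points $x\in E$ such that $\sigma^nx=x$ and $\sigma^jx\in E$ for at most $K$ integers $j\in[0,n)$.

**Lemma 5.** *Let $S$ be any Markov shift. Suppose that $E\subset S$ contains a cylinder and is contained in a cylinder. Then*

$$\lambda=\limsup Z_n(E,\infty)^{1/n},\qquad p=\gcd\{n:Z_n(E,\infty)>0\}.$$

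*Moreover, $S$ is SPR if and only if $\lambda<\infty$ and $\limsup Z_n(E,K)^{1/n}<\lambda$ for every finite $K$.*

*Proof.* Shifting $E$ does not change these counts. So we may assume that the edge $x_0$ starts at the same vertex $s$ for all $x\in E$. Take $u_n$ and $f_n$ at $s$. Extend the word of the inner cylinder on both sides to a loop $w$ at $s$. There is then an index $i$ such that every point reading $w$ from coordinate $i$ lies in $E$. We use two injections.

(a) The map $x\mapsto x[0,n-1]$ sends the points counted by $Z_n(E,K)$ to loops at $s$ with at most $K$ occurrences of $w$.

(b) Send a loop $\ell$ at $s$ of length $n$ to the periodic point $\cdots w\ell w\ell\cdots$ that reads $w\ell$ from coordinate $i$. This point lies in $E$. If $\ell$ is a letter, then in $n+|w|$ steps the point visits $s$ at most $|w|+1$ times, and so visits $E$ at most $|w|+1$ times.

These injections give

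$$u_n\le Z_{n+|w|}(E,\infty)\le u_{n+|w|},\qquad f_n\le Z_{n+|w|}(E,|w|+1).$$

The formula for $\lambda$ follows. Also $Z_n(E,\infty)$ is positive for all large multiples of $p$, and by (a) it vanishes unless $p$ divides $n$. This gives the formula for $p$. If $S$ is SPR, the stated condition follows from (a) and Lemma 4. Conversely, the condition and the bound on $f_n$ give the SPR inequality at $s$. ∎

**Corollary 6.** *Let $\varphi:R\to S$ be an injective one-block code with a magic word $W$. Then $R$ and $S$ have the same entropy and period, and one is SPR if and only if the other is.*

*Proof.* Choose a word $WCW$ with $C$ nonempty, and put $E=[WCW]$. By (W1), each periodic point in $E$ has a preimage. By injectivity, this preimage is unique and has the same periods. Hence

$$Z_n(\varphi^{-1}E,K)=Z_n(E,K)\qquad\text{for all }n,K.$$

The set $\varphi^{-1}E$ is nonempty and open, so it contains a cylinder. By (W2), it is contained in a cylinder. Apply Lemma 5 to $E$ and to $\varphi^{-1}E$. ∎

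### Negligibility of the uncoded points

**Lemma 7.** *If $S$ is SPR and $\varphi:R\to S$ is an injective one-block code with a magic word $W$, then $S\setminus\varphi(R)$ is entropy-negligible.*

*Proof.* Take $\theta<\lambda$ from Lemma 4 for the word $W$, and let $\mu$ be ergodic. If $\mu[W]>0$, then $\mu(\varphi R)=1$ by ergodicity and (W1). It therefore suffices to show that $\mu[W]=0$ implies $h(\mu)\le\log\theta$.

Let $H$ be the graph whose vertices and edges are the words of positive $\mu$-measure of lengths $|W|$ and $|W|+1$ respectively. Each edge leads from its prefix to its suffix. Almost every point contains only words of positive measure, and contains each of them infinitely often in the future. So $H$ is strongly connected, and the higher block map carries $\mu$ isomorphically to a measure on the Markov shift of $H$.

The loops of length $n$ at a fixed vertex of $H$ give distinct $n$-periodic points of $S$. These points all start at the same vertex, and they avoid $W$ because $\mu[W]=0$. By Lemma 4 there are $O(\theta^n)$ of them. Applying (F1) to $H$ gives $h(\mu)\le\log\theta$. ∎

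### Conclusion

**(1)⇒(2).** If the entropy is positive, apply Theorem B to $S$ and $T$ with the same large $N$. If it is zero, each vertex carries only one letter, since two letters would force $\lambda>1$. Both graphs are then a single cycle of length $p$, and the claim is trivial.

**(2)⇒(1).** Apply Corollary 6 to $R\to S$ and to $R\to T$.

**(2)⇒(3), and the final assertion.** We have just shown that $T$ is SPR. By (F3), the induced map $\psi\varphi^{-1}:\varphi(R)\to\psi(R)$ is a shift-commuting bimeasurable bijection of Borel sets. Their complements are entropy-negligible by Lemma 7. Thus every almost isomorphism of $S$ and $T$ induces an entropy-conjugacy.

**(3)⇒(1).** Let $\mu_S$ and $\mu_T$ be the measures of maximal entropy given by (F2). They are ergodic, so they vanish on entropy-negligible sets. An entropy-conjugacy therefore carries $\mu_S$ to an isomorphic measure on $T$, and (F1) gives $h(S)\le h(T)$. By symmetry the entropies are equal. By uniqueness, the image of $\mu_S$ is $\mu_T$. By (F2), the period is the largest number of ergodic components of a power of $\sigma$ for this measure. That number is an isomorphism invariant, so the periods agree. ∎

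## References

1. R. Adler and B. Marcus, *Topological entropy and equivalence of dynamical systems*, Mem. Amer. Math. Soc. 20 (1979), no. 219.
2. S. Bilotta, *Variable-length non-overlapping codes*, arXiv:1605.03785.
3. M. Boyle, J. Buzzi and R. Gómez, *Almost isomorphism for countable state Markov shifts*, J. Reine Angew. Math. 592 (2006), 23–47; arXiv:math/0405154.
4. M. Boyle, J. Buzzi and R. Gómez, *Borel isomorphism of SPR Markov shifts*, Colloq. Math. 137 (2014), no. 1; arXiv:1405.7155.
5. R. Gómez, *Positive K-theory for finitary isomorphisms of Markov chains*, Ergodic Theory Dynam. Systems 23 (2003), 1485–1504.
6. B. M. Gurevich, *Topological entropy of a countable Markov chain*, Dokl. Akad. Nauk SSSR 187 (1969), 715–718.
7. B. M. Gurevich, *Shift entropy and Markov measures in the space of paths of a countable graph*, Dokl. Akad. Nauk SSSR 192 (1970), 963–965.
8. M. Hochman, *Isomorphism and embedding of Borel systems on full sets*, Acta Appl. Math. 126 (2013), 187–201; arXiv:1008.3549.
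9. M. Keane and M. Smorodinsky, *Finitary isomorphisms of irreducible Markov shifts*, Israel J. Math. 34 (1979), 281–286.
10. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
11. B. P. Kitchens, *Symbolic Dynamics: One-sided, Two-sided and Countable State Markov Shifts*, Springer, 1998.
12. A. M. Odlyzko and H. S. Wilf, *Functional iteration and the Josephus problem*, Glasgow Math. J. 33 (1991), 235–240.
13. D. Rudolph, *A mixing Markov chain with exponentially decaying return times is finitarily Bernoulli*, Ergodic Theory Dynam. Systems 2 (1982), 85–97.
14. Y. Spinka, *A new proof of finitary isomorphism for Markov chains*, arXiv:2506.04069.
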